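\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}_\phi}
\newcommand{\Var}{\operatorname{Var}}

\title[A short proof of a separation criterion]
{A short proof of the separation criterion for determinantal processes of generalized Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a subharmonic function with doubling Laplacian, and let $\rho(z)$ be the radius of the disk centered at $z$ with $\Delta\phi$-mass one. Lamberti and Massaneda proved that the determinantal process of the Fock space with weight $\phi$ is separated with probability one or zero according to whether $\int_{\C}\rho^{-6}\,dm$ converges or diverges. We give a short proof which requires no estimate of the reproducing kernel other than its size on the diagonal. The pair correlation is estimated by moving one zero of an entire function, and the theorem then follows from Chebyshev's inequality for the number of close pairs.
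\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of a theorem of G.~Lamberti and X.~Massaneda \cite{LM} on the separation of random sequences in the plane. A set $\Lambda\subset\C$ is called \textit{separated} when
\[
 \inf\bigl\{|\lambda-\lambda'| : \lambda,\lambda'\in\Lambda,\ \lambda\neq\lambda'\bigr\}>0 .
\]

The sequences in question come from Hilbert spaces of entire functions. A subharmonic weight $\phi$ with doubling Laplacian defines a generalized Fock space $\F$, and the orthogonal projection onto $\F$ defines a determinantal point process $\Lambda_\phi$. Standard references are \cite{Christ,MMOC} for the spaces and \cite{HKPV} for the processes. The main result of \cite{LM}, Theorem~\ref{main} below, is an integral test which decides whether $\Lambda_\phi$ is separated.

The proof in \cite{LM}, the only one known to us, has two parts. The analytic part estimates the pair correlation of $\Lambda_\phi$. It relies on the off-diagonal decay of the reproducing kernel (see \cite{MOC}), a lower bound for the kernel near the diagonal, and estimates for the Bergman metric. The probabilistic part writes the number of points in each cell of a polar grid as a sum of Bernoulli variables, expands the probability of a double occupation in the eigenvalues of a restriction operator, and applies Ghosh's negative association theorem \cite{Gh}. This is repeated for shifted and refined grids, and a further argument treats the weights for which the intensity does not tend to zero.

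None of these tools is needed here. The only fact about the kernel that we import is its size on the diagonal \cite{MMOC}, which \cite{LM} uses as well. This fact gives just the average distribution of the points, and a Poisson process with the same average obeys a different criterion (Theorem~\ref{thm:Poisson}). The repulsion is obtained, with matching upper and lower bounds, from the possibility of dividing an entire function by a linear factor (Proposition~\ref{prop:pair}). We then count close pairs instead of crowded cells. Their number has variance bounded by a multiple of its mean, so it is almost surely infinite exactly when its mean is infinite. The argument treats all weights at once.

Several ingredients are borrowed. The estimate in Proposition~\ref{prop:pair} is essentially \cite[Lemma 3.3]{LM}, and we follow that paper in approaching it through an extremal problem from \cite{ARSW}; what changes is the rest of its proof. The remark that integrability of a negative power of $\rho$ forces $\rho\to\infty$ is also from \cite{LM}. Dividing out or moving a zero is a classical device in sampling and interpolation, and a division estimate for $\F$ appears in \cite[Section 3]{MMOC}. Moment computations for close pairs, combined with Fischer's inequality, were used to study smallest gaps by Soshnikov \cite{So} and by Ben Arous and Bourgade \cite{BAB}. See \cite{SJ,Cha} for smallest gaps in planar ensembles, and \cite[Section 4.3]{Bj} for the variance of pair statistics of stationary determinantal processes.

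The note is organized as follows. Section~\ref{sec:results} contains the definitions, the quoted facts and the statements. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:Poisson} we observe that the same count settles the Poisson case.

As for notation, $m$ is Lebesgue measure and $D(z,r)$ is an open disk. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\phi$, and $A\simeq B$ if $A\lesssim B\lesssim A$.

\section{The determinantal process of a generalized Fock space. Statements.}\label{sec:results}

Let $\phi$ be a \textit{doubling subharmonic function}: the measure $\nu=\Delta\phi$ is positive, non-zero, and satisfies $\nu(D(z,2r))\lesssim\nu(D(z,r))$ for all $z\in\C$, $r>0$. Define $\rho(z)>0$ by $\nu(D(z,\rho(z)))=1$, and put
\[
 d\mu=e^{-2\phi}\,\frac{dm}{\rho^2}.
\]
The Fock space $\F$ is the closed subspace of entire functions in $L^2(\mu)$. We denote its norm by $\|\cdot\|$ and its reproducing kernel by $K$. Two estimates are quoted from \cite[p.~869 and Lemma 21]{MMOC}: for $z,w\in\C$,
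\begin{gather}
 |\rho(z)-\rho(w)|\leq|z-w|, \label{eq:lip}\\
 K(z,z)\simeq e^{2\phi(z)}. \label{eq:diag}
\end{gather}
The weight $\phi$ is locally bounded, since so are the local logarithmic potentials of a doubling measure \cite[Lemma 2.3]{Christ}. Thus $\mu$ is finite on compact sets and $K(z,z)>0$. The unit vectors $k_z=K(\cdot,z)/\sqrt{K(z,z)}$ satisfy
\begin{equation}\label{eq:repr}
 \langle f,k_z\rangle=\frac{f(z)}{\sqrt{K(z,z)}},\qquad f\in\F .
\end{equation}

Let $\Lambda_\phi$ be the determinantal process with kernel $K$ and reference measure $\mu$. (In \cite{LM} the measure $\mu$ is multiplied by a normalizing constant. This divides $K$ by the same constant and leaves the process unchanged.) By \eqref{eq:diag}, the first intensity of $\Lambda_\phi$ is
\begin{equation}\label{eq:intensity}
 d\sigma(z):=K(z,z)\,d\mu(z)\simeq\frac{dm(z)}{\rho^2(z)}.
\end{equation}
We write the correlation functions with respect to $\sigma$. The definition of the process \cite[Sections 1.2 and 4.2]{HKPV} then says that $\Lambda_\phi$ is a random locally finite set such that, for every Borel function $\Psi\geq0$ on $\C^n$,
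\begin{equation}\label{eq:corr}
 \E\sum_{\substack{z_1,\dots,z_n\in\Lambda_\phi\\ \text{distinct}}}\Psi(z_1,\dots,z_n)=\int_{\C^n}\Psi\,g_n\,d\sigma^{n},
 \qquad g_n(z_1,\dots,z_n)=\det\bigl(\langle k_{z_j},k_{z_i}\rangle\bigr)_{i,j\leq n}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{LM}}]\label{main}
For every doubling subharmonic function $\phi$,
\[
 \P\bigl(\Lambda_\phi\ \text{is separated}\bigr)=
 \begin{cases}
  1 & \text{if }\ \int_{\C}\rho^{-6}\,dm<\infty,\\[2pt]
  0 & \text{if }\ \int_{\C}\rho^{-6}\,dm=\infty.
 \end{cases}
\]
\end{theorem}

For $\phi(z)=|z|^\alpha$, $\alpha>0$, one has $\rho(z)\simeq|z|^{1-\alpha/2}$ near infinity, and the integral converges exactly when $\alpha<4/3$.

Two companion results of \cite{LM} come out of the same proof.

\begin{corollary}[{\cite[Corollary 2.4]{LM}}]\label{cor:interpolation}
Let $\beta>0$. The probability that $\Lambda_\phi$ is interpolating for the classical Fock space $\mathcal F_{\beta|z|^2}$ is $1$ if $\int_\C\rho^{-6}\,dm<\infty$, and $0$ otherwise.
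\end{corollary}

\begin{theorem}[{\cite[Theorem 2.5]{LM}}]\label{thm:Poisson}
The probability that the Poisson process of intensity $\rho^{-2}\,dm$ is separated is $1$ if $\int_\C\rho^{-4}\,dm<\infty$, and $0$ otherwise.
\end{theorem}

\section{Determinantal case: proof of Theorem~\ref{main} and Corollary~\ref{cor:interpolation}}\label{sec:main}

\subsection{Preliminaries}
We begin with two remarks on Gram determinants. Such a determinant is the product of the squared distances from each vector to the span of the preceding ones, and these distances do not decrease when vectors are dropped from the span. This gives two cases of Fischer's inequality:
\begin{equation}\label{eq:fischer}
 g_3(z,w,u)\leq g_2(z,w),\qquad g_4(z,w,u,v)\leq g_2(z,w)\,g_2(u,v).
\end{equation}
Secondly, the symmetric function
\[
 d_K(z,w):=\sqrt{g_2(z,w)}=\sqrt{1-|\langle k_z,k_w\rangle|^2}
\]
is the norm of the projection of $k_z$ onto $k_w^\perp=\{f\in\F:f(w)=0\}$. Hence
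\begin{equation}\label{eq:extremal}
 d_K(z,w)=\max\bigl\{|\langle f,k_z\rangle| : f\in\F,\ \|f\|\leq1,\ f(w)=0\bigr\}.
\end{equation}

The first lemma gives the cost of removing a zero.

\begin{lemma}\label{lem:division}
If $f\in\F$ and $f(a)=0$, then $h(\zeta)=f(\zeta)/(\zeta-a)$ belongs to $\F$ and $\|h\|\lesssim\|f\|/\rho(a)$.
\end{lemma}

\begin{proof}
The function $h$ is entire and $|h|\leq|f|$ outside $D(a,1)$, so $h\in\F$. Let $D=D(a,t\rho(a))$ with $0<t\leq1/2$. By \eqref{eq:lip} we have $\rho\geq\rho(a)/2$ on $D$, so $\sigma(D)\lesssim t^2$ by \eqref{eq:intensity}. Fix $t$, independent of $a$, such that $\sigma(D)\leq1/2$. Using $|h(\zeta)|^2\leq\|h\|^2K(\zeta,\zeta)$ on $D$, we get
\[
 \|h\|^2=\int_D|h|^2\,d\mu+\int_{\C\setminus D}|h|^2\,d\mu\leq\frac12\|h\|^2+\frac{\|f\|^2}{t^2\rho^2(a)}.\qedhere
\]
\end{proof}

The second lemma finds, not far from any given $z$, a point at which the repulsion from $z$ is already weak.

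\begin{lemma}\label{lem:point}
For every $z\in\C$ there is $a\neq z$ with $d_K^2(z,a)\geq1/2$ and $|z-a|\lesssim\min\{\rho(z),\rho(a)\}$.
\end{lemma}

\begin{proof}
Let $D=D(z,s)$ and $b\in D$. The sector with vertex $b$, radius $s$ and aperture $2\pi/3$ pointing towards $z$ lies in $D$. (This is the law of cosines: $r^2+\ell^2-r\ell\leq\max\{r,\ell\}^2<s^2$ for $r<s$ and $\ell=|b-z|$.) Integrating over this sector, and using \eqref{eq:intensity} and \eqref{eq:lip},
\begin{equation}\label{eq:sector}
 \sigma(D)\gtrsim\int_0^s\frac{r\,dr}{(\rho(b)+r)^2}=\int_0^{s/\rho(b)}\frac{t\,dt}{(1+t)^2}.
\end{equation}
The last integral tends to infinity with its upper limit. We may therefore choose $s$ so that $\sigma(D)=2$, and then \eqref{eq:sector} shows that $s\lesssim\rho(b)$ for every $b\in D$. By \eqref{eq:repr},
\[
 \int_D|\langle k_z,k_a\rangle|^2\,d\sigma(a)=\int_D|k_z(a)|^2\,d\mu(a)\leq1,
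\]
so $|\langle k_z,k_a\rangle|^2\leq1/2$ for some $a\in D$. This point has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}. The pair correlation}

\begin{proposition}\label{prop:pair}
If $|z-w|\leq\rho(z)$, then
\[
 d_K(z,w)\simeq\frac{|z-w|}{\rho(z)}.
\]
\end{proposition}

\begin{proof}
For the upper bound we remove a zero. Let $f$ attain the maximum in \eqref{eq:extremal} for $d_K(w,z)$, and write $f(\zeta)=(\zeta-z)h(\zeta)$. By \eqref{eq:repr} and Lemma~\ref{lem:division},
\[
 d_K(w,z)=|\langle f,k_w\rangle|=|w-z|\,|\langle h,k_w\rangle|\leq|w-z|\,\|h\|\lesssim\frac{|z-w|}{\rho(z)}.
\]

For the lower bound we move a zero. Take $a$ from Lemma~\ref{lem:point}, and let now $f$ attain the maximum for $d_K(z,a)$. Thus $\|f\|\leq1$, $f(a)=0$ and $|\langle f,k_z\rangle|^2\geq1/2$. The entire function
\[
 F(\zeta)=(\zeta-w)\,\frac{f(\zeta)}{\zeta-a}=f(\zeta)+(a-w)\,\frac{f(\zeta)}{\zeta-a}
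\]
vanishes at $w$. By \eqref{eq:lip} and the choice of $a$,
\[
 |a-w|\leq|a-z|+\rho(z)\leq2|a-z|+\rho(a)\lesssim\rho(a),
\]
so Lemma~\ref{lem:division} gives $F\in\F$ and $\|F\|\lesssim1$. Hence, by \eqref{eq:extremal} and \eqref{eq:repr},
\[
 d_K(z,w)\gtrsim|\langle F,k_z\rangle|=\frac{|z-w|}{|z-a|}\,|\langle f,k_z\rangle|\gtrsim\frac{|z-w|}{\rho(z)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}. Counting close pairs}\label{subsec:count}
Fix $\varepsilon>0$ and consider the symmetric set
\[
 A=\bigl\{(z,w)\in\C^2 : |z-w|<\min\{\varepsilon,\rho(z),\rho(w)\}\bigr\}.
\]
Let $S_\varepsilon$ be the number of unordered pairs $\{z,w\}$ of distinct points of $\Lambda_\phi$ with $(z,w)\in A$. Write $A_z=\{w:(z,w)\in A\}$ and $r(z)=\min\{\varepsilon,\rho(z)\}$. By \eqref{eq:lip},
\begin{equation}\label{eq:sections}
 D\bigl(z,r(z)/2\bigr)\subset A_z\subset D\bigl(z,r(z)\bigr),\qquad \rho(z)/2\leq\rho\leq2\rho(z)\ \text{ on }A_z .
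\end{equation}
In particular $M:=\sup_z\sigma(A_z)$ is finite, by \eqref{eq:intensity}.

\begin{lemma}\label{lem:mean}
The mean $\E S_\varepsilon$ is finite if and only if $\int_\C\rho^{-6}\,dm$ is finite. In that case $\rho(z)\to\infty$ as $z\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:corr}, \eqref{eq:intensity}, Proposition~\ref{prop:pair} and \eqref{eq:sections},
\begin{equation}\label{eq:mean}
 \E S_\varepsilon=\frac12\int_A d_K^2\,d\sigma^2
 \simeq\int_\C\int_{A_z}|z-w|^2\,dm(w)\,\frac{dm(z)}{\rho^6(z)}
 \simeq\int_\C\frac{\min\{\varepsilon,\rho\}^4}{\rho^6}\,dm .
\end{equation}
Both the last integral and $\int_\C\rho^{-6}\,dm$ have the form $\int_\C H(\rho)\,dm$ with $H$ positive, continuous and decreasing. If either one is finite, then for the corresponding $H$ we have, by \eqref{eq:lip},
\[
 \pi H\bigl(\rho(z)+1\bigr)\leq\int_{D(z,1)}H(\rho)\,dm\longrightarrow0\qquad\text{as }z\to\infty,
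\]
and so $\rho(z)\to\infty$. Then $\min\{\varepsilon,\rho\}=\varepsilon$ outside a compact set, and both integrals are finite.
\end{proof}

\begin{lemma}\label{lem:variance}
If $\E S_\varepsilon=\infty$, then $S_\varepsilon=\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $A\cap D(0,R)^2$, and let $X_R$ be the number of pairs counted by $S_\varepsilon$ which lie in $D(0,R)$. Then $\E X_R=\frac12\int\chi\,g_2\,d\sigma^2$ is finite and increases to infinity with $R$. Two pairs either coincide, share exactly one point, or are disjoint. Splitting $X_R^2$ accordingly, and using \eqref{eq:corr} and then \eqref{eq:fischer}, we find
\begin{align*}
 \E X_R^2&=\E X_R+\int\chi(z,w)\chi(z,u)\,g_3\,d\sigma^3+\frac14\int\chi(z,w)\chi(u,v)\,g_4\,d\sigma^4\\
 &\leq\E X_R+2M\,\E X_R+(\E X_R)^2 .
\end{align*}
Thus $\Var X_R\leq(1+2M)\,\E X_R$. Since $S_\varepsilon\geq X_R$, Chebyshev's inequality gives
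\[
 \P\bigl(S_\varepsilon\leq\tfrac12\E X_R\bigr)\leq\P\bigl(X_R\leq\tfrac12\E X_R\bigr)\leq\frac{4(1+2M)}{\E X_R}.
\]
Letting $R\to\infty$ we obtain $\P(S_\varepsilon<\infty)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that $\int_\C\rho^{-6}\,dm=\infty$. By Lemmas~\ref{lem:mean} and~\ref{lem:variance}, almost surely $S_{1/n}=\infty$ for all $n\geq1$. Then $\Lambda_\phi$ contains arbitrarily close pairs and is not separated.

Suppose that $\int_\C\rho^{-6}\,dm<\infty$. The positive continuous function $\rho$ tends to infinity by Lemma~\ref{lem:mean}, so we can take $\varepsilon=\min_\C\rho>0$. With this choice $S_\varepsilon$ counts all pairs at distance less than $\varepsilon$. Its mean is finite, so almost surely there are finitely many such pairs, and $\Lambda_\phi$ is separated.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:interpolation}}
By \cite{Seip,SW}, the interpolating sequences for $\mathcal F_{\beta|z|^2}$ are the separated sequences $\Lambda$ whose upper density
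\[
 \limsup_{R\to\infty}\,\sup_{z\in\C}\frac{\#(\Lambda\cap D(z,R))}{\pi R^2}
\]
is smaller than a positive constant determined by $\beta$. In view of Theorem~\ref{main}, it suffices to show that $\Lambda_\phi$ has upper density zero almost surely when $\int_\C\rho^{-6}\,dm<\infty$. Apply Lemma~\ref{lem:mean} with $\varepsilon=n$, a positive integer. Almost surely $S_n<\infty$, and $\rho\geq n$ outside a compact set. Hence, once finitely many points are discarded, the disks $D(\lambda,n/2)$, $\lambda\in\Lambda_\phi$, are disjoint. Comparing areas, the upper density is at most $4/(\pi n^2)$, and $n$ is arbitrary. \qed

\section{Poisson case: proof of Theorem~\ref{thm:Poisson}}\label{sec:Poisson}

The Poisson process satisfies the identity in \eqref{eq:corr} with $d\sigma=\rho^{-2}\,dm$ and $g_n\equiv1$ (see \cite[Chapter 4]{LP}). Then \eqref{eq:fischer} is trivial, and Lemma~\ref{lem:variance} holds with the same proof. The factor $d_K^2$ disappears from \eqref{eq:mean}, which becomes
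\[
 \E S_\varepsilon=\frac12\int_\C\sigma(A_z)\,d\sigma(z)\simeq\int_\C\frac{\min\{\varepsilon,\rho\}^2}{\rho^4}\,dm .
\]
The integrand is again a positive, continuous and decreasing function of $\rho$. The rest of Subsection~\ref{subsec:count} therefore applies with $\rho^{-4}$ in place of $\rho^{-6}$. \qed

\begin{thebibliography}{99}

\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \textit{Distance functions for reproducing kernel Hilbert spaces}, Contemp. Math. \textbf{547} (2011), 25--53.

\bibitem{BAB} G. Ben Arous and P. Bourgade, \textit{Extreme gaps between eigenvalues of random matrices}, Ann. Probab. \textbf{41} (2013), 2648--2681.

\bibitem{Bj} M. Bj\"orklund, \textit{Higher-order hyperuniformity of random measures}, arXiv:2609.07502 (2026).

\bibitem{Cha} C. Charlier, \textit{Smallest gaps of the two-dimensional Coulomb gas}, arXiv:2507.23502 (2025).

\bibitem{Christ} M. Christ, \textit{On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

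\bibitem{Gh} S. Ghosh, \textit{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields \textbf{163} (2015), 643--665.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \textit{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series 51, Amer. Math. Soc., 2009.

\bibitem{LM} G. Lamberti and X. Massaneda, \textit{Separated determinantal point processes and generalized Fock spaces}, arXiv preprint, February 2025.

\bibitem{LP} G. Last and M. Penrose, \textit{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{MMOC} N. Marco, X. Massaneda and J. Ortega-Cerd\`a, \textit{Interpolating and sampling sequences for entire functions}, Geom. Funct. Anal. \textbf{13} (2003), 862--914.

\bibitem{MOC} J. Marzo and J. Ortega-Cerd\`a, \textit{Pointwise estimates for the Bergman kernel of the weighted Fock space}, J. Geom. Anal. \textbf{19} (2009), 890--910.

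\bibitem{Seip} K. Seip, \textit{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{SW} K. Seip and R. Wallst\'en, \textit{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\bibitem{SJ} D. Shi and Y. Jiang, \textit{Smallest gaps between eigenvalues of random matrices with complex Ginibre, Wishart and universal unitary ensembles}, arXiv:1207.4240 (2012).

\bibitem{So} A. Soshnikov, \textit{Statistics of extreme spacings in determinantal random point processes}, arXiv:math/0506286 (2005).

\end{thebibliography}

\end{document}
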